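\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\Po{\mathcal P}
\newcommand\Co{\mathcal C}
\newcommand\In{\mathcal I}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Unimodal $h^*$-vectors of Highly Connected Matroids]{Unimodal $h^*$-vectors of Highly Connected\\ Matroid Polytopes and Polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

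\begin{abstract}
We prove the unimodality conjecture of De Loera, Haws and K\"oppe for every large matroid on $n$ elements whose connectivity exceeds a fixed power of $\log n$. We also prove unimodality for the spanning tree polytopes of graphs with that vertex connectivity, and for the independence polytopes of all large simple graphs. These are cases of one theorem on lattice generalized permutohedra. In the first part of the paper we bound their Ehrhart polynomials to second order by a transport argument. In the second part we cut them into joins of small polytopes, which turns the $h^*$-vector into a mixture of sums of independent random variables.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid on $[n]=\{1,\dots,n\}$ with rank function $\varphi$; we refer to \cite{Oxley} for background. The \emph{matroid polytope} $\Po(M)$ is the convex hull of the incidence vectors of the bases of $M$. The \emph{independence polytope} $\Po^\In(M)$ is defined in the same way from the independent sets. Write $x(S)=\sum_{i\in S}x_i$. A non-decreasing submodular function $\psi\colon2^{[n]}\to\Z$ with $\psi(\emptyset)=0$ defines the \emph{polymatroid}
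\[
\Po(\psi)=\{\,x\in\R^n_{\ge0}\mid x(S)\le\psi(S)\text{ for all }S\subseteq[n]\,\},
\]
and $\Po^\In(M)=\Po(\varphi)$.

For a lattice polytope $\Po$ of dimension $d$, the \emph{Ehrhart polynomial} $i(\Po,k)$ counts the lattice points of $k\Po$. The \emph{$h^*$-vector} is defined by
\[
\sum_{k\ge0}i(\Po,k)t^k=\frac{h_0^*+h_1^*t+\dots+h_d^*t^d}{(1-t)^{d+1}},
\]
and it is \emph{unimodal} if $h_0^*\le\dots\le h_p^*\ge\dots\ge h_d^*$ for some $p$. De Loera, Haws and K\"oppe made two conjectures about matroid polytopes \cite[Conjecture~2]{DHK}. One of them, the positivity of the Ehrhart coefficients, was disproved by Ferroni \cite{FerroniNeg}. The other is the subject of this paper.

\begin{conjecture}\label{conj}
The $h^*$-vector of $\Po(M)$ is unimodal for every matroid $M$.
\end{conjecture}

The \emph{Tutte connectivity} of $M$ exceeds $k$ if
\[
\varphi(S)+\varphi([n]\setminus S)-\varphi([n])\ge\min\{|S|,\,n-|S|,\,k\}\qquad\text{for all }S\subseteq[n].
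\]
Our first theorem shows that a little connectivity is enough.

\begin{theorem}\label{thm:classes}
There are absolute constants $C$ and $n_0$ such that, for $n\ge n_0$ and $k=\lceil(\log n)^C\rceil$, the following polytopes have unimodal $h^*$-vectors.
\begin{enumerate}[\rm(a)]
\item $\Po(M)$, for every matroid on $n$ elements whose Tutte connectivity exceeds $k$.
\item $\Po(M)$, for the cycle matroid of every $k$-connected simple graph with $n$ edges.
\item $\Po(M)$, whenever there is a chain $\emptyset=S_0\subset\dots\subset S_p=[n]$ with $p\le n/k$ such that each minor $(M|S_i)/S_{i-1}$ is connected and has at most $n/k$ elements.
\item $\Po(\psi)$, whenever $\psi(S)\ge k|S|/n$ for all $S\subseteq[n]$. This includes $\Po^\In(M)$ when $[n]$ is a union of at most $n/k$ independent sets, and when $M$ is the cycle matroid of any simple graph with $n$ edges.
\end{enumerate}
\end{theorem}

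Earlier results on Conjecture~\ref{conj} rest on an explicit formula or on symmetry of the $h^*$-vector. Uniform matroids of rank two were treated in \cite{DHK}, and all matroids of rank or corank two by Fu \cite{Fu}, who also showed that $h^*$-polynomials of matroids need not be real-rooted. Adiprasito and Zhang \cite{AZ} handled large uniform matroids of each fixed rank, and Cao and Fu \cite{CaoFu} wheels and whirls. Backman and Liu \cite{BL} constructed a regular unimodular triangulation of every matroid polytope. This gives the Gorenstein case by \cite{BR}, and it shows that the second half of the $h^*$-vector is non-increasing by \cite{Ath}. Such a triangulation does not imply unimodality, as Ferroni \cite{FerroniIDP} recently showed. Polytopes of very large lattice width have unimodal $h^*$-vectors \cite{Nill}, but matroid polytopes have width one.

Theorem~\ref{thm:classes} comes from a statement about a larger class. A \emph{root} is a vector $e_i-e_j$ with $i\ne j$. A \emph{lattice generalized permutohedron} is a lattice polytope whose edges are parallel to roots. Matroid polytopes are examples, and so are polymatroids once the coordinate $-x([n])$ is appended.

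\begin{definition}
A lattice generalized permutohedron $\Po$ of dimension $d$ is \emph{$\kappa$-thick} if there are linearly independent roots $u_1,\dots,u_r$ with $r\ge d-\kappa$ such that $\kappa\Po$ contains a translate of $[0,u_1]+\dots+[0,u_r]$.
\end{definition}

The condition gets weaker as $\kappa$ grows. Every lattice generalized permutohedron is $d$-thick, even with $r=d$ (Lemma~\ref{lem:chord}). We only need to beat this trivial value by a power of the logarithm.

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $d_0$ such that every $d/(\log d)^C$-thick lattice generalized permutohedron of dimension $d\ge d_0$ has a unimodal $h^*$-vector.
\end{theorem}

This does not settle Conjecture~\ref{conj}. It says nothing about small matroids, and it leaves out those that are not thick enough, such as matroids of bounded rank. The constants are large and we have not tried to reduce them.

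As in \cite{BHMMV}, we regard the normalized $h^*$-vector as the law of a random variable $D$. In Section~\ref{sec:estimates} we show that the exponential moments of $D$ are at most those of a normal law with variance about $d/12$. In Section~\ref{sec:halfopen} we write $D$, conditionally on a random cell of a subdivision, as a sum of many small independent variables whose variances already add up to about $d/12$. The conditional mean must then be nearly constant. In Section~\ref{sec:unimodal} we deduce that the $h^*$-vector is concave near its mean and monotone elsewhere.

\section{Estimating the Ehrhart Polynomials}\label{sec:estimates}

The letters $c$ and $C$ denote positive absolute constants that may change from line to line. For a polytope $F$ of dimension $m$, $\vol(F)$ is the volume relative to the lattice in its affine hull, and $\Vol(F)=m!\vol(F)$.

\subsection{On the Chords and Facets of Generalized Permutohedra}

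We use the following standard facts; see \cite[Chapters 44 and 46]{Schrijver} and \cite{Postnikov}.
\begin{enumerate}[(G1)]
\item Lattice generalized permutohedra are closed under faces, Minkowski sums and nonempty intersections with lattice boxes. Each lattice point of a Minkowski sum is a sum of lattice points of the summands. Each point of such a polytope is a convex combination of lattice points of the polytope at $\ell_\infty$-distance less than $1$.
\item Linearly independent roots form a basis of the lattice in their span.
\item A lattice generalized permutohedron $F$ of dimension $m$ is a product of factors that have codimension one in their coordinate spaces. Replacing one coordinate from each factor by their sum identifies $F$ with a lattice generalized permutohedron in $\R^{m+1}$, and sends the roots parallel to $F$ to roots. The other $m$ coordinates, which we call \emph{free}, identify the lattice of $F$ with $\Z^m$.
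\item In this model $F$ is defined by $x(S)\le\varphi(S)$, with equality for $S=[m+1]$, where $\varphi$ is integral and submodular. The difference body $F-F$ is defined in the same way by $\varphi(S)+\varphi([m+1]\setminus S)-\varphi([m+1])$.
\end{enumerate}
We pass to the model (G3) whenever we speak of the facets or the root bases of $F$. A facet $F_S$ is given by $x(S)=\varphi(S)$, and it is a product of two factors as in (G3), one on $S$ and one on its complement.

For a root $u$, let $\Lambda(u)$ be the volume of the projection of $F$ along $u$, divided by $\vol(F)$. Fix a \emph{root basis} $u_1,\dots,u_m$ of the lattice. The outer normal of $F_S$ is $\nu_S=(u_i(S))_i\in\{0,\pm1\}^m$, and we let $l(S)$ be the last index in its support. Put
\[
a_S=\frac{\vol(F_S)}{\vol(F)},\qquad A=\sum_Sa_S,\qquad W=\sum_i\Lambda(u_i).
\]
Since $\sum_Sa_S|\nu_{S,i}|=2\Lambda(u_i)$, we have
\begin{equation}\label{eq:AW}
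A\le\sum_Sa_S\|\nu_S\|_1=2W.
\end{equation}

\begin{lemma}\label{lem:chord}
\begin{enumerate}[\rm(a)]
\item For every root $u$, the polytope $F$ contains a translate of $[0,u]$, and $\Lambda(u)\le m$. Hence $mF$ contains a translate of $\sum_i[0,u_i]$.
\item If $\nu_{S,i}\ne0$ and $i\ne l(S)$, then $u_{S,i}=u_i-\nu_{S,i}\nu_{S,l(S)}u_{l(S)}$ is parallel to $F_S$, and the projection of $F_S$ along $u_{S,i}$ has volume at most $(m-1)\vol(F_S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function defining $F-F$ is at least $1$ on proper nonempty sets, so $u\in F-F$. The length of the chords in direction $u$ is a concave function on the projection, with maximum at least $1$. Its average is therefore at least $1/m$. In (b), the vector $u_{S,i}$ is the sum of a root on $S$ and a root on the complement, one of which may be absent. By (a) for the two factors, $F_S$ contains a translate of $[0,u_{S,i}]$, and the same argument applies.
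\end{proof}

\subsection{First-order Bounds}

We now fix the setting for the proof of Theorem~\ref{thm:main}. Let $\gamma\le10^{-4}$ be a positive absolute constant, to be chosen in Section~\ref{sec:center}. The constants $c,C$ do not depend on $\gamma$. Let $n=d+1$ be large in terms of $\gamma$, and put
\[
L=(\log n)^{4/\gamma},\qquad\kappa=n/L^{20}.
\]
Let $\Po\subset\R^n$ be a $\kappa$-thick lattice generalized permutohedron of dimension $d$. We must show that its $h^*$-vector is unimodal. Extend the roots $u_1,\dots,u_r$ that witness thickness to a root basis, and define $A$ and $W$ by this basis. Let $D$ be the random variable with $\Prob(D=j)=h_j^*/\Vol(\Po)$, and put
\[
b=\frac A{2d},\qquad\mu=\frac n2-b,\qquad\Psi(z)=\log\frac{1-e^{-z}}z.
\]
The number $\mu$ is the mean of $D$. The function $\Psi$ is the logarithm of the Laplace transform of the uniform law on $[0,1]$, and $0<\Psi''\le1/12$.

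\begin{example}
For the cycle matroid of $K_4$ we have $d=5$, and the Ehrhart polynomial begins with $\frac7{20}k^5+\frac74k^4$ \cite{DHK}. Thus $A=10$ and $\mu=2$, in agreement with the $h^*$-vector $(1,10,20,10,1,0)$.
\end{example}

\begin{lemma}\label{lem:first}
We have $W\le2d\kappa$ and $b\le2\kappa$. For all $k\ge0$,
\begin{equation}\label{eq:sandwich}
2^{-\kappa}(k-\kappa)_+^d\le\frac{i(\Po,k)}{\vol(\Po)}\le(k+2\kappa)^d.
\end{equation}
For $0<z\le20$,
\begin{equation}\label{eq:laplace}
\bigl|\log\E e^{-zD}-n\Psi(z)\bigr|\le C\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z'=\sum_{i\le r}[0,u_i]$, $Z''=\sum_{i>r}[0,u_i]$ and $Z=Z'+Z''$. Differentiating the inequality $\vol(\Po+\epsilon Z')\le(1+\epsilon\kappa)^d\vol(\Po)$ at $\epsilon=0$ gives $\sum_{i\le r}\Lambda(u_i)\le d\kappa$. The remaining roots contribute at most $\kappa d$ by Lemma~\ref{lem:chord}. This bounds $W$, and \eqref{eq:AW} bounds $b$.

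Since $Z$ is a fundamental cell, the Brunn--Minkowski inequality \cite{Schneider} gives
\[
i(\Po,k)\le\vol(k\Po+Z)\le(k+W/d)^d\vol(\Po).
\]
For $k\ge\kappa$, the polytope $k\Po+Z''$ contains a translate of $(k-\kappa)\Po+Z$. Every translate of $Z$ in its affine hull contains a lattice point, so $k\Po+Z''$ has at least $(k-\kappa)^d\vol(\Po)$ lattice points. By (G1) it has at most $2^\kappa i(\Po,k)$.

The sum of a unimodal function over a translate of $\Z$ differs from its integral by at most its maximum. Hence, uniformly for real $a$ and $0<z\le20$,
\begin{equation}\label{eq:sum}
\sum_{k\in\Z}(k+a)_+^de^{-zk}=(1+o(1))\,e^{za}\,d!\,z^{-n}.
\end{equation}
Now \eqref{eq:laplace} follows from $\Vol(\Po)\,\E e^{-zD}=(1-e^{-z})^n\sum_ki(\Po,k)e^{-zk}$.
\end{proof}

\subsection{A Second-order Bound}

The error $C\kappa$ in \eqref{eq:laplace} is far too large near the mean. To improve it we transport the uniform measure on $\Po$ to the lattice points of $k\Po$ one coordinate at a time, as in Knothe's proof of the Brunn--Minkowski inequality \cite{Knothe}. We begin in dimension one.

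\begin{lemma}\label{lem:oned}
Let $p\ge0$ be continuous, unimodal and piecewise polynomial on a compact interval $J$. Let $V$ be the total variation on $\R$ of the function that equals $p'$ inside $J$ and $0$ outside. Cut $J$ into intervals $I=[\alpha,\beta]$ of masses $\pi_I=\int_Ip>0$. Then, for $k\ge2$,
\[
\sum_I\Bigl(\int_Ip\log\frac p{k\pi_I}+\pi_I-\frac{p(\alpha)+p(\beta)}{2k}\Bigr)\le C\Bigl(\frac{V\log k}{k^2}+\frac{\max p}{k^3}\Bigr).
\]
\end{lemma}

\begin{proof}
Replace $p(x)$ by $p(x/k)/k$ and put $\zeta=k^{-2}$. We then have to bound the sum of
\[
\Phi_I=\int_Ip\log\frac p{\pi_I}+\pi_I-\tau_I,\qquad\tau_I=\frac{p(\alpha)+p(\beta)}2,
\]
by $C(V\log(1/\zeta)+\zeta\max p)$. Note that $|p'|\le V$. Let $p_I=\max_Ip$. Since $\Phi_I\le\pi_I\log(ep_I/\pi_I)-\tau_I$, we always have $\Phi_I\le p_I-\tau_I$, and $\Phi_I\le0$ if $\pi_I\ge ep_I$.

If $p_I<\zeta\max p$, then $p$ is monotone on $I$ and $\Phi_I\le|p(\alpha)-p(\beta)|/2$. These terms add up to at most $\zeta\max p$. So assume that $p_I\ge\zeta\max p$ and $\pi_I<ep_I$. The function $\log\max(p,\frac12\zeta\max p)$ has total variation at most $2\log(2/\zeta)$.

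Suppose that $\min_Ip<p_I/2$. There are at most $C\log(1/\zeta)$ such intervals. On each of them $p$ falls from $p_I$ to $p_I/2$ within a distance $2\pi_I/p_I<2e$, so $\Phi_I\le p_I\le4eV$.

Otherwise $I$ has length $w<2e$. Put $\bar p=\pi_I/w$. The inequality $\log(1/w)+1\le1/w$ gives
\[
\Phi_I\le\int_Ip\log(p/\bar p)+(\bar p-\tau_I).
\]
Integrating by parts, $|\bar p-\tau_I|$ is at most $w/4$ times the variation of $p'$ on $I$, and these terms add up to at most $CV$. Finally,
\[
\int_Ip\log(p/\bar p)\le\int_I\frac{(p-\bar p)^2}{\bar p}\le\frac w{\bar p}\Bigl(\int_I|p'|\Bigr)^2\le2w^2V\int_I\frac{|p'|}p,
\]
and these terms add up to at most $CV\log(1/\zeta)$.
\end{proof}

\begin{theorem}\label{thm:second}
Let $i^\circ(\Po,k)$ count the lattice points in the relative interior of $k\Po$. For $k\ge2$,
\[
\log\frac{i(\Po,k)}{\vol(\Po)k^d}\le\frac A{2k}+\frac{CdW\log k}{k^2},\qquad
\log\frac{i^\circ(\Po,k)}{\vol(\Po)k^d}\le-\frac A{2k}+\frac{CdW\log k}{k^2}.
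\]
\end{theorem}

\begin{proof}
In lattice coordinates $y_1,\dots,y_d$ for the root basis, $\Po$ is defined by inequalities $\langle\nu_S,y\rangle\le c_S$, and $\sum_Sa_Sc_S=d$. Let $\mathcal X$ be the set of lattice points with $\langle\nu_S,X\rangle\le kc_S-\iota$ for all $S$, where $\iota=0$ or $\iota=1$. We may assume that $\mathcal X$ is not empty.

Let $y$ be uniform in $\Po$, and let $p_i$ be the density of $(y_1,\dots,y_i)$. For fixed $y_{<i}$, the function $p=p_i(y_{<i},\cdot)$ is log-concave, continuous and piecewise polynomial on an interval $J$. Let $m_S$ be the volume measure on the facet $\Po_S$ divided by $\vol(\Po)$. By the divergence theorem, the distributional derivative $\partial_ip_i$ is the image of $-\sum_S\nu_{S,i}m_S$ in the first $i$ coordinates.

The facets with $l(S)=i$ give the jumps of $p$ at the ends of $J$. Hence
\begin{equation}\label{eq:ends}
\sum_i\int\bigl(p(\min J)+p(\max J)\bigr)\,dy_{<i}=A.
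\end{equation}
If $l(S)>i$ and $\nu_{S,i}\ne0$, then the image of $m_S$ has a density. The vector $u_{S,i}$ maps to the $i$th coordinate direction. By Lemma~\ref{lem:chord}(b), the total variation of this density in that direction is at most $2da_S$. Also $\int\max p\,dy_{<i}\le\Lambda(u_i)$. With $V$ as in Lemma~\ref{lem:oned}, we obtain from \eqref{eq:AW} that
\begin{equation}\label{eq:V}
\sum_i\int V\,dy_{<i}\le4dW,\qquad\sum_i\int\max p\,dy_{<i}\le W.
\end{equation}

We define a point $X=X(y)\in\mathcal X$ recursively. Suppose that $X_{<i}$ has been determined by $y_{<i}$. List in increasing order the values of the $i$th coordinate on the points of $\mathcal X$ that begin with $X_{<i}$. Cut $J$ into consecutive intervals, one for each value, with masses proportional to the numbers of such points. Let $X_i$ be the value whose interval contains $y_i$. Then $X$ is uniform on $\mathcal X$. Factoring the density of $y$ and the law of $X$ into conditional ones gives
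\begin{equation}\label{eq:entropy}
\log\frac{|\mathcal X|}{\vol(\Po)k^d}=\sum_i\int\sum_I\int_Ip\log\frac p{k\pi_I}\;dy_{<i}.
\end{equation}
The step function $X_i$ jumps by at least $1$ at each inner cut point of $J$. Therefore
\[
\sum_I\frac{p(\alpha)+p(\beta)}2\le\int_Jp\,dX_i+\frac{p(\min J)+p(\max J)}2.
\]
Integration by parts gives
\[
\sum_i\iint_Jp\,dX_i\,dy_{<i}=\sum_S\int\langle\nu_S,X\rangle\,dm_S\le kd-\iota A.
\]
Here $\langle\nu_S,X\rangle$ involves only $X_1,\dots,X_{l(S)}$. These are defined $m_S$-almost everywhere, and they begin a point of $\mathcal X$. Now apply Lemma~\ref{lem:oned} in \eqref{eq:entropy}, and use \eqref{eq:ends}, \eqref{eq:V} and $\sum_i\int\sum_I\pi_I\,dy_{<i}=d$. The right-hand side of \eqref{eq:entropy} is at most
\[
\frac{kd-\iota A+A/2}k-d+\frac{CdW\log k}{k^2}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:mgf}
Uniformly for $1/n\le|\lambda|\le1$,
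\[
\E e^{\lambda(D-\mu)}\le C\exp\bigl((\tfrac1{24}+o(1))n\lambda^2\bigr).
\]
\end{corollary}

\begin{proof}
Let $z=|\lambda|$. For $k\ge d/(4z)$ we have $k^de^{\pm A/(2k)}\le(k\pm b)^de^{db^2/k^2}$. By Theorem~\ref{thm:second} and Lemma~\ref{lem:first},
\[
i(\Po,k)\le\vol(\Po)(k+b)^de^{C\kappa z^2\log n},\qquad i^\circ(\Po,k)\le\vol(\Po)(k-b)^de^{C\kappa z^2\log n}.
\]
By \eqref{eq:sandwich}, the terms with $k<d/(4z)$ contribute at most $e^{-cd}\Vol(\Po)z^{-n}$ to $\sum_ki(\Po,k)e^{-zk}$. We sum the other terms by \eqref{eq:sum}, and use $\Psi(z)\le-z/2+z^2/24$ and $\kappa\log n=o(n)$. The bound on $i(\Po,k)$ gives the claim for $\lambda<0$. The bound on $i^\circ(\Po,k)$ gives it for $\lambda>0$, because Ehrhart reciprocity reads
\[
\Vol(\Po)\,\E e^{-z(n-D)}=(1-e^{-z})^n\sum_{k\ge1}i^\circ(\Po,k)e^{-zk}.\qedhere
\]
\end{proof}

\section{Half-open Polytopes and Their Subdivisions}\label{sec:halfopen}

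Let $F$ be a lattice generalized permutohedron of dimension $m$. Its \emph{size} is $|F|=m+1$. Let $\Co(F)$ be the cone over $F\times\{1\}$, whose last coordinate we call the \emph{height}. A vector $\xi$ in the span of $\Co(F)$ is \emph{generic} if it lies on no hyperplane spanned by lattice points of $F\times\{1\}$. The \emph{half-open cone} $\Co_\xi(F)$ consists of the points $x$ such that $x+\epsilon\xi\in\Co(F)$ for all small $\epsilon>0$. We define the polynomial $h_\xi(F;t)$ by
\[
\sum_{x\in\Co_\xi(F)\text{ a lattice point}}t^{\operatorname{height}(x)}=\frac{h_\xi(F;t)}{(1-t)^{|F|}}.
\]
The same definitions apply to any lattice polytope. A \emph{dissection} is a covering by lattice polytopes of full dimension with disjoint interiors. It partitions the half-open cone, so $h_\xi$ is additive; compare \cite{KV}.

The polytope $F$ has a regular unimodular triangulation \cite[Corollary~3.6]{BL}. A simplex contributes $t^j$ to $h_\xi(F;t)$, where $j$ is the number of negative coordinates of $\xi$ in the basis given by its vertices. Hence $h_\xi(F;t)/\Vol(F)$ is the generating function of a random variable $D_\xi(F)$ with values in $\{0,\dots,|F|\}$, and $D_{-\xi}(F)$ has the law of $|F|-D_\xi(F)$. If $\xi\in\Co(F)$, we recover the $h^*$-polynomial.

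\subsection{On the Growth of Half-open $h^*$-vectors}

The next lemma is an application of the linear form of Pl\"unnecke's inequality, due to Lecouvey \cite{Lecouvey}. We include the short argument of Petridis \cite{Petridis}.

\begin{lemma}\label{lem:growth}
Let $m\ge1$, $q_j=\Prob(D_\xi(F)=j)$ and $H_j=q_0+\dots+q_j$.
\begin{enumerate}[\rm(a)]
\item If $H_j\le2^{-m}$, then $q_{j+1}\ge q_j$.
\item For every $j$ we have $q_{j-1}+q_{j+1}\ge q_j(1-q_j)/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the Ehrhart ring of $F$ over $\C$. It is generated in degree one by (G1). Let $N$ be the $R$-module spanned by the lattice points of $\Co_\xi(F)$. These are the lattice points of a real translate of $\Co(F)$, so $N$ is a conic divisorial ideal. Such ideals, and $R$ itself, are Cohen--Macaulay \cite[Chapter~6]{BG}. Thus $R$ and $N$ are free over $\C[\theta_0,\dots,\theta_m]$ for a linear system of parameters $\theta_0,\dots,\theta_m$.

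Let $\mathbb L$ be the field of fractions of degree zero of $R$, and let $\mathbb K=\C(\theta_1/\theta_0,\dots,\theta_m/\theta_0)$. Let $U$ and $V_j$ be the $\mathbb K$-spans of $\theta_0^{-1}R_1$ and $\theta_0^{-j}N_j$ in $\mathbb L$. Products of subspaces denote spans of products. We have $UV_j\subseteq V_{j+1}$, and freeness gives $\dim V_j=H_j\Vol(F)$. Likewise $U^m=U^{m+1}$ has dimension $\Vol(F)$, so it is a field, and $U^m=\mathbb L$.

Suppose that $H_j>0$. Choose a nonzero subspace $X\subseteq V_j$ that minimizes $\rho=\dim(XU)/\dim X$. Then $\rho\le H_{j+1}/H_j$. We claim that $\dim(XUY)\le\rho\dim(XY)$ for every subspace $Y$. Write $Y=Y'+\mathbb Ky$ with $y\ne0$, and let $X'=\{x\in X\mid xy\in XY'\}$. Since $X'Uy\subseteq XUY'$, induction on $\dim Y$ gives
\begin{align*}
\dim(XUY)&\le\dim(XUY')+\dim(XU)-\dim(X'U)\\
&\le\rho\bigl(\dim(XY')+\dim X-\dim X'\bigr)=\rho\dim(XY).
\end{align*}
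Hence $\Vol(F)=\dim(XU^m)\le\rho^mH_j\Vol(F)$. It follows that $q_{j+1}\ge H_j(H_j^{-1/m}-1)$, which proves (a). It also gives $q_{j+1}\ge q_j(1-H_j)/m$. The same bound for $-\xi$ reads $q_{j-1}\ge q_jH_{j-1}/m$, and the sum of the two is (b).
\end{proof}

\subsection{A Lower Bound for the Variance}

\begin{lemma}\label{lem:var}
If $m\ge2$, then for every generic $\xi$ and every root basis of $F$,
\[
\Var D_\xi(F)\ge\frac{m+1}{12}-\frac{5W}m.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the very ample class on the toric variety of $F$, and let $E_S$ be the divisor of the facet $F_S$. By (G2), the variety is smooth in codimension two. So $m-2$ general sections of $\mathcal L$ cut out a smooth surface, on which we compute
\[
p_S=\frac{E_S\mathcal L^{m-1}}{\mathcal L^m}=\frac{a_S}m,\qquad\rho_{ST}=\frac{E_SE_T\mathcal L^{m-2}}{\mathcal L^m}.
\]
For $S\ne T$, the number $\rho_{ST}$ is $\Vol(F_S\cap F_T)/\Vol(F)$ if the two facets meet in codimension two, and it is $0$ otherwise. Linear equivalence gives $\sum_T\rho_{ST}\nu_T=0$. Put $s=\sum_Sp_S$ and $\zeta=\sum_S|\rho_{SS}|$. The Hodge index theorem gives $\sum_{S,T}\rho_{ST}\le s^2$.

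Let $\epsilon_S=1$ if the facet $F_S$ is kept in $\Co_\xi(F)$, and $\epsilon_S=-1$ if it is removed. Write the number of lattice points of $\Co_\xi(F)$ at height $k\ge1$ as $\vol(F)(k^m+\alpha_1k^{m-1}+\alpha_2k^{m-2}+\cdots)$. For the closed polytope, $\alpha_1$ and $\alpha_2$ are given by the Todd classes $c_1/2$ and $(c_1^2+c_2)/12$, where $c_1=\sum_SE_S$ and $c_2=\frac12\sum_{S\ne T}E_SE_T$ \cite[Section~5.3]{Fulton}. A toric resolution shows that singularities of codimension three do not affect these terms. Inclusion--exclusion over the removed facets then gives
\[
\frac{\alpha_1}m=\frac12\sum_S\epsilon_Sp_S,\qquad\frac{\alpha_2}{\binom m2}=\frac14\sum_{S\ne T}\epsilon_S\epsilon_T\rho_{ST}+\frac16\sum_S\rho_{SS}.
\]
The same count equals $\Vol(F)\,\E\binom{k+m-D_\xi(F)}m$. Comparing coefficients,
\begin{equation}\label{eq:var}
\Var D_\xi(F)=\frac{m+1}{12}+\frac14\Bigl(\sum_{S\ne T}\epsilon_S\epsilon_T\rho_{ST}-\Bigl(\sum_S\epsilon_Sp_S\Bigr)^2\Bigr)+\frac16\sum_S\rho_{SS}.
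\end{equation}

Choose a simplex uniformly from a unimodular triangulation of $F$. Let $Y_S$ be the indicator that it has a facet in $F_S$. Then $\E Y_S=p_S$. For $S\ne T$ we have $\beta_{ST}:=\E Y_SY_T\le\rho_{ST}$, because a simplex with facets in both $F_S$ and $F_T$ is the only one that contains its face in $F_S\cap F_T$. Variances are nonnegative, so
\[
\sum_{S\ne T}\epsilon_S\epsilon_T\beta_{ST}\ge\Bigl(\sum_S\epsilon_Sp_S\Bigr)^2-s,\qquad\sum_{S\ne T}\beta_{ST}\ge s^2-s.
\]
The second inequality and the Hodge index bound give $\sum_{S\ne T}(\rho_{ST}-\beta_{ST})\le s+\zeta$. Hence the large bracket in \eqref{eq:var} is at least $-2s-\zeta$, and
\[
\Var D_\xi(F)\ge\frac{m+1}{12}-\frac s2-\frac{5\zeta}{12}.
\]

We have $s\le2W/m$ by \eqref{eq:AW}. It remains to show that $\zeta\le8W/m$. By Lemma~\ref{lem:chord}(b), each vector $u_{T,i}$ satisfies
\[
\sum_{S\ne T}\rho_{ST}|\langle\nu_S,u_{T,i}\rangle|\le2p_T.
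\]
Suppose that $F_S$ and $F_T$ meet in codimension two and that the supports of $\nu_S$ and $\nu_T$ intersect. If $\nu_S$ annihilated every $u_{T,i}$ and $\nu_T$ annihilated every $u_{S,i}$, we would have $\nu_S=\pm\nu_T$, which is impossible. So the sum of $\rho_{ST}$ over all such unordered pairs is at most $2\sum_Tp_T\|\nu_T\|_1=4W/m$. The relation $\sum_T\rho_{ST}\nu_T=0$ bounds $|\rho_{SS}|$ by the sum over the pairs that contain $S$. The claim follows.
\end{proof}

A \emph{block} is a lattice generalized permutohedron contained in a lattice unit cube. For blocks, a large volume forces $W$ to be small.

\begin{lemma}\label{lem:volume}
Let $F$ be a block whose dimension $m$ is large in terms of $\gamma$. If $\vol(F)\ge m^{-\gamma m}$, then $F$ has a root basis with $W\le7\gamma m^2$.
\end{lemma}

\begin{proof}
We first show that $F$ has at most $16^m$ faces. It has at most $2^m$ vertices. Triangulate the tangent cone at a vertex by its edges. In free coordinates, the roots of each maximal cone span a simplex of volume $1/m!$ inside the $\ell_1$-ball of radius $2$, which has volume $4^m/m!$. So there are at most $4^m$ maximal cones. Each face through the vertex is spanned by one of their $2^m$ faces.

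Put $\delta=m^{-1/2}$ and $y=\lceil3\gamma m\rceil$. The \emph{slack} $\varphi(S)-x(S)$ at $x\in F$ is nonnegative and submodular in $S$. Call two elements of $[m+1]$ \emph{equivalent at $x$} if no set of slack less than $\delta$ separates them.

Suppose that there are $N>2y$ classes at $x$. The products of the indicator functions of the sets of slack less than $\delta$ span all functions on the classes. The standard monomials for a term order give a basis of $N$ such products that is closed under taking divisors (compare \cite{ARS}). Each of them therefore has at most $\log_2N$ factors. Slack is subadditive under intersection. So there are $2y$ sets, linearly independent modulo $[m+1]$, with slack at most $\delta\log_2(m+1)$.

Let $k=\lfloor(2\delta\log_2(m+1))^{-1}\rfloor\ge m^{2/5}$. By (G1), $kx$ is an average of lattice points of $kF$ at $\ell_\infty$-distance less than $1$. Each of our $2y$ sets has average slack at most $1/2$ in $kF$, so at least $y$ of them are tight at one of these points. That point lies on a face of $kF$ of codimension at least $y$, and such a face has at most $(k+1)^{m-y}$ lattice points. Thus the points $x$ with more than $2y$ classes have volume at most
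\[
16^m(k+1)^{m-y}(2/k)^m\le64^mm^{-6\gamma m/5}\le\tfrac12\vol(F).
\]

Let $x$ be uniform in $F$. Among any $2y+1$ elements there are now two, $i$ and $j$, that are equivalent with probability at least $(m+1)^{-2}$. In that event $x+\delta u\in F$, where $u=e_i-e_j$. The function $w\mapsto\Prob(x+wu\in F)$ is log-concave, with value $1$ and right derivative $-\Lambda(u)$ at $0$. Hence $\Lambda(u)\le2\sqrt m\log(m+1)$. The roots satisfying this bound therefore form a graph on $[m+1]$ with at most $2y$ components. Complete a spanning forest of this graph to a spanning tree. By Lemma~\ref{lem:chord}, the resulting basis has $W\le2m^{3/2}\log(m+1)+2ym\le7\gamma m^2$.
\end{proof}

Call a block $F$ \emph{good} if $|F|\le L$ and $\Vol(F)\ge L^{(1-\gamma)|F|}$. To \emph{tilt} a law on the integers by $\lambda$ is to multiply the probability of $j$ by $e^{\lambda j}$ and normalize.

\begin{corollary}\label{cor:good}
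Let $F$ be good and let $\xi$ be generic. Then $\Var D_\xi(F)\ge(1-420\gamma)|F|/12$. For $|\lambda|\le17$, the law of $D_\xi(F)$ tilted by $\lambda$ gives probability at least $c/L^4$ to each of two consecutive integers.
\end{corollary}

\begin{proof}
Since $\Vol(F)\le m!$, we have $|F|\ge L^{1-\gamma}$, so $m$ is large. Also $\vol(F)\ge L^{(1-\gamma)m}/m^m\ge m^{-\gamma m}$. Lemmas \ref{lem:var} and \ref{lem:volume} give the variance bound. The variance is thus at least $1$, and so $1-q_j\ge L^{-2}$ for every $j$. By Lemma~\ref{lem:growth}(b), each $j$ has a neighbor of probability at least $q_j/(2L^3)$. Apply this to the most likely value of the tilted law.
\end{proof}

\subsection{The Construction of a Dissection into Joins}

A lattice polytope $Q$ is the \emph{join} of $F_1,\dots,F_p$ if the cone $\Co(Q)$ and its lattice are the direct sums of the cones $\Co(F_i)$ and their lattices. In that case sizes add and normalized volumes multiply. If $\xi=\sum_i\xi_i$, then $h_\xi(Q;t)=\prod_ih_{\xi_i}(F_i;t)$.

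We use the following step from the proof of \cite[Theorem~3.1]{BL}. Let $F$ be a block, translated into the unit cube, and let $x_e$ be a coordinate that is not constant on $F$. Then $F$ has a subdivision in which every cell is the join of a face $F_0$ of $F\cap\{x_e=0\}$ and a face $F_1$ of $F\cap\{x_e=1\}$. It is induced by a generic linear function on one of these two faces of $F$ and the zero function on the other. We fix one such subdivision for each $F$ and $e$, and call it the \emph{split of $F$ along $e$}.

\begin{example}
The polytope of the uniform matroid $U^{2,4}$ is an octahedron. A split has four cells. Two are joins of a triangle and a point, and two are joins of two segments.
\end{example}

Fix a generic $\xi\in\Co(\Po)$. We first cut $\Po$ by the lattice unit cubes, and then repeatedly split one block of a cell. Each cell remains a join of blocks inside a unit cube, and the components of $\xi$ remain generic. For $0<t\le1$, let $\Prob_t$ choose a cell $Q$ with probability proportional to $h_\xi(Q;t)$. These laws are consistent under refinement. The law of $D$ tilted by $\log t$ is obtained by choosing a cell from $\Prob_t$ and adding independent copies of the tilted variables $D_{\xi_i}(F_i)$.

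We show first that the blocks of a typical cell have large volume.

\begin{lemma}\label{lem:overlap}
Let $p$ be an integer with $\kappa\le p\le d/\log d$, and suppose that each cell has at most $p$ blocks. If $e^{-17}\le t\le1$, then with $\Prob_t$-probability at least $1-e^{-n}$ the blocks $F_i$ of the cell satisfy
\begin{equation}\label{eq:star}
\prod_i\max\Bigl\{1,\frac{(n/p)^{|F_i|}}{\Vol(F_i)}\Bigr\}\le C_1^n,
\end{equation}
where $C_1>1$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $u=n/p$. In each cell choose integers $k_i\ge|F_i|/u$ with sum $2p$. By (G1), $\vol(k_iF_i)\le2^{\dim F_i}\,i(F_i,k_i)$. Therefore
\[
\max\{\Vol(F_i),u^{|F_i|}\}\le(2u)^{|F_i|}\,i(F_i,k_i).
\]
The product of the numbers $i(F_i,k_i)$ counts distinct lattice points $x=\sum_ix_i$ of $2p\Po$, with $x_i\in k_iF_i$. We claim that a given $x$ arises from at most $C^n$ cells.

Write $x_i$ as a vertex $v_i$ of $F_i$ plus a point of $(k_i-1)F_i$. Choose $\dim F_i$ linearly independent roots $r_{ij}$ along edges of $F_i$ at $v_i$. The points
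\[
x+\sum_{i,j}\alpha_{ij}r_{ij}+\sum_{i\ge2}\beta_i(v_i-v_1),\qquad\alpha_{ij}\ge0,\quad\sum\alpha_{ij}\le\tfrac12,\quad0\le\beta_i\le\tfrac1{2dp},
\]
lie in $2p$ times the cell, and they fill a volume of at least $2^{-d}(2dp)^{-p}/d!$. In free coordinates they also lie in the $\ell_1$-ball of radius $3/2$ about $x$, which has volume $3^d/d!$. Different cells have disjoint interiors. So there are at most $6^d(2dp)^p\le C^n$ of them.

With \eqref{eq:sandwich} we obtain
\[
\sum_{\text{cells}}\prod_i\max\{\Vol(F_i),u^{|F_i|}\}\le(Cu)^n(4p)^d\vol(\Po)\le C^n\Vol(\Po).
\]
Since $\Prob_t(Q)\le e^{17n}\Vol(Q)/\Vol(\Po)$, Markov's inequality finishes the proof.
\end{proof}

Next we show that a block of large volume has a split that is not too uneven.

\begin{lemma}\label{lem:split}
There is an absolute constant $C_2>1$ with the following property. Let $e^{-17}\le t<1$ and $1\le u\le L/\log(n+1)$. Let $F$ be a block with $|F|\le n$ and $\Vol(F)\ge(C_2u)^{|F|}$, and let $\eta$ be generic. Choose the cells of a split with probabilities proportional to $h_\eta(\cdot\,;t)$. Then the split along some free coordinate satisfies $\E\min\{|F_0|,|F_1|,L\}\ge u$.
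\end{lemma}

\begin{proof}
Choose a lattice point $x$ of $\Co_\eta(F)$ with probability proportional to $t^k$, where $k$ is its height. In every split, the cell whose half-open cone contains $x$ has the required law. The entropy of $x$ is at least the logarithm of the normalizing sum, so
\[
H(x)\ge\log\Vol(F)-17|F|-|F|\log(1-t).
\]
We have $\E k\le|F|/(1-t)$, and hence $H(k)\le\log(C|F|/(1-t))$.

For a free coordinate $e$, let $y_e=\min\{x_e,k-x_e\}$ and $s_e=\min\{|F_0|,|F_1|\}$. The numbers $k-x_e$ and $x_e$ are the heights of the two components of $x$. So the conditional mean of $y_e$ given the cell is at most $s_e/(1-t)$. Compare the law of $y_e$ with the probabilities $w/((w+y)(w+y+1))$ on $y\ge0$, where $w=u/(1-t)$. By the inequalities of Gibbs and Jensen,
\[
H(y_e)\le\log w+2\,\E\log(2+y_e/w)\le\log w+2\,\E\log(2+s_e/u).
\]
Since $H(x)\le H(k)+\sum_e(H(y_e)+\log2)$, we obtain
\[
\log\Vol(F)\le|F|(\log u+C)+2\sum_e\E\log(1+s_e/u).
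\]
If $C_2$ is large enough, some $e$ has $\E\log(1+s_e/u)\ge1$. The bound on $u$ gives $\log(1+s_e/u)\le\min\{s_e,L\}/u$.
\end{proof}

Call a cell \emph{good} if its good blocks have total size at least $(1-2\gamma)n$.

\begin{theorem}\label{thm:joins}
For each $t$ with $e^{-17}\le t\le1-1/n$ there is a dissection of $\Po$ into joins of blocks in which the cell is good with $\Prob_t$-probability at least $1-2e^{-n/L^2}$.
\end{theorem}

\begin{proof}
Put $p_0=\lceil n(\log n)^2/L\rceil$ and $p_1=\lceil n(\log n)^3/L\rceil$. A block is \emph{large} if its size exceeds $L$. At time $1$ we have the dissection by unit cubes. At each time $p<p_1$ we refine every cell whose large blocks have total size more than $\gamma n$. In such a cell we take the large block $F$ with the greatest value of $\Vol(F)^{1/|F|}$, and split it along the free coordinate that maximizes the $\Prob_t$-expectation of $Y_p=\min\{|F_0|,|F_1|,L\}$. For the other cells we put $Y_p=0$.

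We always have $\sum_pY_p\le2n$. Indeed, a split with a part of size at most $L$ creates a block that is never split again, and these blocks have total size at most $n$. There are at most $n/L$ splits into two large parts.

At time $p$ each cell has at most $p$ blocks. By Lemma~\ref{lem:overlap}, outside an event of probability $ne^{-n}$, inequality \eqref{eq:star} holds at all times $p\in[p_0,p_1]$. If it holds for a cell that is refined at time $p$, then the chosen block has $\Vol(F)^{1/|F|}\ge C_1^{-1/\gamma}n/p$. By Lemma~\ref{lem:split}, the conditional mean of $Y_p$ is then at least $n/(C_1^{1/\gamma}C_2\,p)$.

The sum of these bounds over $p_0\le p<p_1$ exceeds $3n$, because $p_1/p_0\to\infty$. By Azuma's inequality, the sum of the conditional means exceeds $\sum_pY_p$ by $n$ or more with probability at most $\exp(-n^2/(2p_1L^2))\le e^{-n/L^2}$. So with probability at least $1-2e^{-n/L^2}$, the final cell satisfies \eqref{eq:star} for $p=p_1$, and its large blocks have total size at most $\gamma n$.

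A block $F$ that is neither large nor good contributes a factor of at least $(\frac12\log n)^{|F|}$ to \eqref{eq:star} for $p=p_1$. Such blocks therefore also have total size at most $\gamma n$.
\end{proof}

\section{Unimodality of the $h^*$-vectors}\label{sec:unimodal}

\subsection{The Lower Tail}

Away from the mean, a weak smoothness statement is enough. We obtain it by extracting fair coins from the good blocks, a device known as the Bernoulli part \cite{McDonald}.

\begin{lemma}\label{lem:tail}
If $0\le j\le n/2-n/L^3$, then $h_j^*\le h_{j+1}^*$.
\end{lemma}

\begin{proof}
If $j\le d/16$, then \eqref{eq:laplace} gives $\Prob(D\le j)\le e^{8j}\E e^{-8D}\le2^{-d}$, and Lemma~\ref{lem:growth}(a) applies. So let $j>d/16$, and define $z$ by $-n\Psi'(z)=j$. Then $L^{-3}\le z\le17$. Let $(p_i)$ be the law of $D$ tilted by $-z$.

By \eqref{eq:laplace}, for $\lambda=\pm L^{-10}$ we have
\[
\sum_ip_ie^{\lambda(i-j)}\le\exp(n\lambda^2/24+C\kappa)\le e^{C\kappa}.
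\]
So at least half of the mass lies within $y_0=Cn/L^{10}$ of $j$. Choose $i_0$ with $|i_0-j|\le y_0$ and $p_{i_0}\ge1/(2n)$.

Take the dissection of Theorem~\ref{thm:joins} for $t=e^{-z}$. A good cell has at least $n/(2L)$ good blocks. By Corollary~\ref{cor:good}, the tilted variable of each of them can be sampled so that, with probability at least $c/L^4$, it is a fixed integer plus a fair coin. Put $B=\lfloor n/L^6\rfloor$. By Chernoff's bound, at least $B$ coins are tossed, except with probability $e^{-B}$. Hence
\[
p_i=\sum_aw_a\binom B{i-a}2^{-B}+r_i,\qquad w_a\ge0,\quad\sum_aw_a\le1,\quad0\le r_i\le e^{-cB}.
\]
Let $f_i$ be the part of this sum with $|a+B/2-j|\le B/8$. For $|i-j|\le B/10$ we have $0\le p_i-f_i\le e^{-cB}$. In this range $B/4\le i-a\le3B/4$, so the second differences of $\log\binom B{i-a}$ are at least $-8/B$. Sums of log-convex sequences are log-convex. Therefore
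\[
\phi(i)=\log f_i+4(i-j)^2/B
\]
is convex for $|i-j|\le B/10$, and $\phi(i)\le4(i-j)^2/B$. Convexity at the points $j$, $i_0$ and $2i_0-j$ gives
\begin{equation}\label{eq:phi}
\phi(j)\ge-2\log(4n)-16y_0^2/B\ge-Cn/L^{14}.
\end{equation}
In particular $e^{-cB}=o(zf_j)$.

Suppose that $h_{j+1}^*\le h_j^*$. Then $f_{j+1}\le p_{j+1}\le e^{-z}p_j\le e^{-z/2}f_j$, and so $\phi(j+1)-\phi(j)\le-z/3$. For $y=\lfloor zB/300\rfloor$, convexity gives
\[
\phi(j)\le\phi(j-y)-\frac{yz}3\le\frac{4y^2}B-\frac{yz}3\le-\frac{z^2B}{1000}\le-\frac{cn}{L^{12}}.
\]
This contradicts \eqref{eq:phi}.
\end{proof}

\subsection{The Center}\label{sec:center}

Put $\sigma^2=(1-500\gamma)n/12$, so that $\sigma^2\ge n/13$. Write $q(j)=\Prob(D=j)$ and $\Delta q(j)=q(j+1)-q(j)$.

\begin{lemma}\label{lem:center}
If $\gamma$ is small enough, the following hold.
\begin{enumerate}[\rm(a)]
\item $\Delta^2q(j)<0$ for $|j-\mu|\le\sigma/2$.
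\item $\Delta q(j)$ has the sign of $\mu-j$ for $\sigma/3\le|j-\mu|\le2n/L^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the dissection of Theorem~\ref{thm:joins} for $t=1-1/n$. Since $\Prob_1\le4\Prob_t$, the cell is good with $\Prob_1$-probability at least $1-8e^{-n/L^2}$. By Corollary~\ref{cor:good}, the variances of the good blocks in a good cell add up to at least $\sigma^2$. Each is at most $L^2$. In every good cell we select good blocks whose variances have sum in $[\sigma^2,\sigma^2+L^2]$.

Let $\omega$ record the cell and the values of the variables of the unselected blocks. Call $\omega$ good if the cell is good. For good $\omega$, let $g_\omega$ be the conditional law of $D$, and let $\mu_\omega$ be its mean. Given $\omega$, the difference $D-\mu_\omega$ is a sum of at least $\sigma^2/L^2$ independent centered variables, each bounded by $L$. Tilting by $|\lambda|\le L^{-2}$ changes each of their probabilities by a factor $1+O(1/L)$. The tilted law therefore has variance $v_\lambda=(1+o(1))\sigma^2$, and
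\begin{equation}\label{eq:cgf}
\log\E\bigl[e^{\lambda(D-\mu_\omega)}\bigm|\omega\bigr]=(1+o(1))\sigma^2\lambda^2/2.
\end{equation}

Comparing \eqref{eq:cgf} with Corollary~\ref{cor:mgf}, we find
\[
\E\bigl[e^{\lambda(\mu_\omega-\mu)};\ \omega\text{ good}\bigr]\le Ce^{21\gamma n\lambda^2}\qquad\text{for }1/n\le|\lambda|\le L^{-2}.
\]
Taking $\lambda=\pm x/(42\gamma n)$ gives
\begin{equation}\label{eq:mixing}
\Prob\bigl(\omega\text{ good},\ |\mu_\omega-\mu|\ge x\bigr)\le C\exp\Bigl(-\frac{x^2}{1100\gamma\sigma^2}\Bigr)\qquad\text{for }1\le x\le n/L^3.
\end{equation}

We also need local estimates for $g_\omega$. Let $\chi$ be the characteristic function of $g_\omega$ tilted by $|\lambda|\le L^{-2}$, and let $m_\lambda$ be the mean of this law. Taylor expansion gives
\[
\chi(\theta)=e^{\mathrm im_\lambda\theta-v_\lambda\theta^2/2}\bigl(1+O(Ln|\theta|^3)\bigr)\qquad\text{for }|\theta|\le L^4/\sqrt n.
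\]
The two consecutive values in Corollary~\ref{cor:good} give $|\chi(\theta)|\le\exp(-cn\theta^2/L^6)$ for $|\theta|\le\pi$. Outside the first range this is smaller than any power of $n$. By Fourier inversion, for $a=0,1,2$, the $a$th difference of the tilted law equals the $a$th derivative of the normal density with mean $m_\lambda$ and variance $v_\lambda$, up to a uniform error $O(Ln^{-(a+2)/2})$.

Let $\mathcal N$ be the centered normal density with variance $\sigma^2$. The case $\lambda=0$ gives, for all $j$,
\begin{equation}\label{eq:local}
\Delta^ag_\omega(j)=\mathcal N^{(a)}(j-\mu_\omega)+o(\sigma^{-a-1})\qquad(a=1,2).
\end{equation}
If $|j-\mu_\omega|\le3n/L^3$, we can choose $\lambda=(1+o(1))(j-\mu_\omega)/\sigma^2$ with $m_\lambda=j$. The tilted probability of $j$ is then at least $c/\sigma$, and that of $j+1$ differs from it by a factor $1+O(L/n)$. Undoing the tilt, we obtain
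\begin{equation}\label{eq:ratio}
g_\omega(j)\ge\frac c\sigma e^{-2(j-\mu_\omega)^2/\sigma^2},\qquad\log\frac{g_\omega(j+1)}{g_\omega(j)}=(1+o(1))\frac{\mu_\omega-j}{\sigma^2}+O(L/n).
\end{equation}

\emph{Part (a).} If $|\mu_\omega-\mu|\le\sigma/4$, then $|j-\mu_\omega|\le3\sigma/4$, and \eqref{eq:local} gives $\Delta^2g_\omega(j)\le-c/\sigma^3$. For the other good $\omega$ we have $|\Delta^2g_\omega(j)|\le C/\sigma^3$. By \eqref{eq:mixing}, their probability is as small as we like when $\gamma$ is small. The cells that are not good contribute $O(e^{-n/L^2})$. Averaging over $\omega$ gives $\Delta^2q(j)<0$.

\emph{Part (b).} Let $x=|j-\mu|$. For small $\gamma$, the good $\omega$ with $|\mu_\omega-\mu|\le x/2$ have probability at least $1/2$. For these $\omega$, \eqref{eq:ratio} shows that $\Delta g_\omega(j)$ has the sign of $\mu-j$, and that its absolute value is at least $c\sigma^{-2}e^{-5x^2/\sigma^2}$. By \eqref{eq:mixing} and \eqref{eq:local}, all other $\omega$ together contribute at most
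\[
\frac C{\sigma^2}\exp\Bigl(-\frac{x^2}{4400\gamma\sigma^2}\Bigr)+8e^{-n/L^2}
\]
in absolute value. Since $1/9\le x^2/\sigma^2\le52n/L^6$, the first contribution dominates when $\gamma$ is small and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\gamma$ as in Lemma~\ref{lem:center}, and take $C=80/\gamma+1$. A $d/(\log d)^C$-thick polytope is then $\kappa$-thick for large $d$. We have $|\mu-n/2|\le2\kappa<n/L^3$. Lemmas \ref{lem:tail} and \ref{lem:center}(b) therefore give $\Delta q(j)\ge0$ for all $j\le\mu-\sigma/3$.

A lattice polytope with a regular unimodular triangulation satisfies $h^*_{\lfloor(d+1)/2\rfloor}\ge\dots\ge h_d^*$ \cite[Theorem~1.3]{Ath}, and $\Po$ has such a triangulation \cite{BL}. Together with Lemma~\ref{lem:center}(b), this gives $\Delta q(j)\le0$ for all $j\ge\mu+\sigma/3$. In between, $\Delta q$ is decreasing by Lemma~\ref{lem:center}(a). So $q$ is unimodal.
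\end{proof}

\subsection{Matroids, Graphs and Polymatroids}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
We show in each case that the polytope has dimension at least $n/2$ and is $O(n/\sqrt k)$-thick. Theorem~\ref{thm:main} then applies if the exponent in $k$ is large enough. In (a) and (b) the matroid is connected, so $d=n-1$.

\emph{Part (a).} Choose $k$ disjoint pairs of elements at random, orient each at random, and let $y$ be the sum of the $k$ resulting roots. For a set $S$ put $s=\min\{|S|,n-|S|\}$. Then $y(S)\le\min\{s,k\}$, so $y\in\Po(M)-\Po(M)$ by (G4). Hence $\Po(M)$ contains a translate of $[0,y]$. At its midpoint, each set $S$ has slack at least $|y(S)|/2$.

The number $R\le k$ of pairs separated by $S$ has mean at least $ks/n$. By Khintchine's inequality,
\[
\E|y(S)|\ge\E\sqrt{R/2}\ge\frac{\E R}{\sqrt{2k}}\ge\frac{s\sqrt k}{\sqrt2\,n}.
\]
So at the average of the midpoints, each $S$ has slack at least $s\sqrt k/(3n)$. On the parallelepiped $\sum_{i<n}[-\frac12,\frac12](e_i-e_{i+1})$ we have $x(S)\le s$. Thus $\Po(M)$ is $3n/\sqrt k$-thick.

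\emph{Part (b).} The graph has $N\le2n/k$ vertices. Order the edges at each vertex, and consider the pairs of consecutive edges. Each pair is a path of length two, and it defines a root. Choose a root basis among these roots.

Say that two of the chosen paths conflict if the middle vertex of one lies on the other. A vertex is the middle of fewer than $N$ paths and an end of fewer than $2N$. So each path conflicts with fewer than $5N$ others. We can therefore divide the basis into at most $5N+n/(k-1)\le12n/k$ classes, each without conflicts and with at most $k-1$ members.

Deleting the middle vertices of one class leaves a connected graph. Take a spanning tree of it, and attach each deleted vertex by either edge of its path. The resulting spanning trees are the vertices of a translate of the cube spanned by the roots of the class. Adding these cubes shows that $\Po(M)$ is $12n/k$-thick.

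\emph{Part (c).} The product of the polytopes of the minors is a face of $\Po(M)$ of dimension $n-p\ge n-n/k$. Each factor has dimension less than $n/k$. By Lemma~\ref{lem:chord}(a), applied to each factor, $\Po(M)$ is $n/k$-thick.

\emph{Part (d).} The polymatroid contains the cube $[0,k/n]^n$, whose edges are parallel to roots once the coordinate $-x([n])$ is appended. So it is $n/k$-thick. If $[n]$ is a union of at most $n/k$ independent sets, then $\varphi(S)\ge k|S|/n$. In a simple graph, $\varphi(S)\ge\sqrt{|S|}\ge|S|/\sqrt n\ge k|S|/n$.
\end{proof}

\end{document}
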